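\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\renewcommand{\S}{\mathfrak{S}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\udeg}{udeg}
\DeclareMathOperator{\ddeg}{ddeg}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the classification of self-dual Bruhat intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaetz and Gao \cite{GG} characterized the permutations $w$ whose Bruhat interval $[e,w]$ is self-dual in three ways: by comparing two ranks with two coranks, by the avoidance of six patterns, and by an explicit factorization of $w$.

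We give a short proof of their theorem that uses only textbook facts about Bruhat order. The patterns are read off from a forest formed by the minimal inversions of $w$, the factorization comes from a single recursive step, and the duality is an involution on a product of two parabolic subgroups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The cells of a Schubert variety $X_w$, ordered by inclusion of their closures, form the interval $[e,w]$ in the Bruhat order of the Weyl group. When $X_w$ is smooth, Poincar\'e duality makes the rank sizes of this poset symmetric. For the poset of cells of a smooth projective variety, Stanley \cite{Stanley} raised the stronger question of whether it is \emph{self-dual}, meaning that it admits an order-reversing bijection onto itself with order-reversing inverse. This note concerns the answer for Schubert varieties in type $A$, where the Weyl group is the symmetric group $\S_n$.

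Let $P^w_k$ be the set of elements of length $k$ in $[e,w]$. The elements of $P^w_1$ are the \emph{atoms} and those of $P^w_{\ell(w)-1}$ the \emph{coatoms}. The Hasse diagram of $[e,w]$ restricts to a bipartite graph $\Gamma_w$ on $P^w_1\sqcup P^w_2$ and to a bipartite graph $\Gamma^w$ on $P^w_{\ell(w)-1}\sqcup P^w_{\ell(w)-2}$. A permutation \emph{avoids} a pattern $\pi$ if none of its subsequences is ordered like $\pi$.

Bj\"orner and Ekedahl \cite{BE} showed that $|P^w_k|\le|P^w_{\ell(w)-k}|$ for $k\le \ell(w)/2$. The case of equality is classical.

\begin{theorem}[Carrell \cite{Carrell}; Lakshmibai and Sandhya \cite{LS}]\label{thm:smooth}
For $w\in\S_n$, we have $|P^w_k|=|P^w_{\ell(w)-k}|$ for all $k$ if and only if $w$ avoids $3412$ and $4231$.
\end{theorem}

Such permutations are called \emph{smooth}. Self-duality requires four more patterns.

\begin{theorem}[Gaetz and Gao {\cite[Theorem 4]{GG}}]\label{thm:main}
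For $w\in\S_n$, these four conditions are equivalent:
\begin{enumerate}[label=\textup{(SD.\arabic*)},ref=SD.\arabic*]
\item\label{sd1} $\Gamma_w\cong\Gamma^w$;
\item\label{sd2} $w$ avoids $3412$, $4231$, $34521$, $45321$, $54123$ and $54312$;
\item\label{sd3} $w$ is polished, in the sense of Definition~\ref{def:polished};
\item\label{sd4} $[e,w]$ is self-dual.
\end{enumerate}
\end{theorem}

Our purpose is to give a simpler proof of Theorem~\ref{thm:main}. We follow the same cycle of implications as \cite{GG}, and shorten each of its three nontrivial steps.

For (\ref{sd1})$\Rightarrow$(\ref{sd2}), we keep from \cite{GG} the idea of labelling minimal inversions by simple reflections. We then view the minimal inversions as the edges of a graph, which up to symmetry is the graph studied by Bousquet-M\'elou and Butler \cite{BMB}. An edge count shows that it is a forest, and in a forest the patterns can be treated together. This replaces the inductive counts and the region-by-region analysis of minimal pattern occurrences in \cite{GG}.

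For (\ref{sd2})$\Rightarrow$(\ref{sd3}), the proof in \cite{GG} removes factors of five types and then reassembles them in four cases. We first set aside the permutations that split as a product with disjoint supports. Only one of the removal steps of \cite{GG} is then needed, and the reassembly takes one line. Factorizations of this kind are also described by the staircase diagrams of Richmond and Slofstra \cite{RS}, which Azam and Richmond \cite{AR} have recently related to the four patterns of size five in order to enumerate pattern classes. We do not need that theory.

For (\ref{sd3})$\Rightarrow$(\ref{sd4}), we use the duality map of \cite{GG}, and observe that it can be computed from \emph{any} factorization in a product of two parabolic subgroups. Its left-right symmetry is then visible, and neither Billey--Postnikov decompositions nor length computations are required.

The lemmas also yield the companion result of \cite{GG} on degrees. Here $\udeg_w(u)$ and $\ddeg_w(u)$ count the upper and lower covers of $u$ in $[e,w]$.

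\begin{theorem}[Gaetz and Gao {\cite[Theorem 3]{GG}}]\label{thm:degrees}
If $w\neq e$ is a smooth permutation, then
\[
\max_{u\in P^w_1}\udeg_w(u)\le\max_{u\in P^w_{\ell(w)-1}}\ddeg_w(u),
\]
and the two sides agree exactly when $[e,w]$ is self-dual.
\end{theorem}

Section~\ref{sec:background} lists the standard facts that we use. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, one implication per subsection, and ends by deducing Theorem~\ref{thm:degrees}; only this last deduction uses Theorem~\ref{thm:smooth}. Section~\ref{sec:other} comments on other Coxeter groups.

\section{Background and definitions}\label{sec:background}

Let $(W,S)$ be a finite Coxeter system with length function $\ell$ and Bruhat order $\le$, which is graded by $\ell$. For $J\subseteq S$, write $W_J$ for the subgroup generated by $J$ and $w_0(J)$ for its longest element, an involution. Write $W^J$ for the set of elements with no right descent in $J$, and ${}^JW$ for the set with no left descent in $J$. The following facts are all in \cite[Chapter 2]{BB}. Inversion is an automorphism of Bruhat order, so each of them has a mirror image, which we also use.

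\begin{enumerate}[label=(B\arabic*),ref=B\arabic*]
\item\label{b:subword} Given a reduced word for $v$, we have $u\le v$ if and only if some subword is a reduced word for $u$.
\item\label{b:parabolic} Multiplication $W^J\times W_J\to W$ is a bijection, and $\ell(ay)=\ell(a)+\ell(y)$ for $a\in W^J$ and $y\in W_J$. In particular, by (\ref{b:subword}), $y\mapsto ay$ preserves order on $W_J$. Also $W_J\cap W_{J'}=W_{J\cap J'}$.
\item\label{b:longest} Multiplication by $w_0(J)$ on either side reverses the order on $W_J$. For $K\subseteq J$, the map $a\mapsto w_0(J)\,a\,w_0(K)$ sends $W_J\cap W^K$ to itself.
\item\label{b:diamond} An interval of length two has exactly two elements in its middle rank.
\end{enumerate}

\subsection{The symmetric group}

We write permutations of $[n]=\{1,\dots,n\}$ in one-line notation and compose them as functions. The transposition of $i$ and $j$ is $t_{ij}$, and $S=\{s_1,\dots,s_{n-1}\}$ with $s_i=t_{i,i+1}$. The length of $w$ is its number of inversions. Two permutations that differ by a transposition, and whose lengths differ by one, form a cover relation.

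The inversions of $w$ define a partial order on the set of positions:
\[
p\prec q\quad\Longleftrightarrow\quad p<q\ \text{ and }\ w(p)>w(q).
\]
Let $H_w$ be its Hasse diagram, with an \emph{arrow} $p\to q$ when $q$ covers $p$. Thus the arrows are the minimal inversions of $w$. By \cite[Lemma 2.1.4]{BB}, the coatoms of $[e,w]$ are the elements $wt_{pq}$, one for each arrow $p\to q$. Passing from $w$ to $w^{-1}$ reverses all arrows, up to renaming the vertices. The words \emph{component} and \emph{forest} refer to the underlying undirected graph.

Let $\C_n$ be the set of $w\in\S_n$ satisfying (\ref{sd2}). It is closed under inversion, since $3412$ and $4231$ are involutions, $34521^{-1}=54123$ and $45321^{-1}=54312$.

\subsection{Polished elements}

For $J,J'\subseteq S$ put
\[
\beta(J,J')=w_0(J)\,w_0(J\cap J')\,w_0(J'),
\]
so that $\beta(J,J')^{-1}=\beta(J',J)$. A subset of $S$ is \emph{totally disconnected} if its elements commute with one another.

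\begin{defin}[\cite{GG}]\label{def:polished}
An element of $W$ is \emph{polished} if it can be written as
\[
\beta(J_1,J_1')\,\beta(J_2,J_2')\cdots\beta(J_k,J_k'),\qquad k\ge0,
\]
where the sets $J_i\cup J_i'$ are pairwise disjoint and connected in the Dynkin diagram, and each $J_i\cap J_i'$ is totally disconnected.
\end{defin}

The inverse of a polished element is polished. So is the product of a polished element of $W_I$ and a polished element of $W_{I'}$ when $I\cap I'=\emptyset$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

An antiautomorphism of $[e,w]$ carries $\Gamma_w$ to $\Gamma^w$, so (\ref{sd4})$\Rightarrow$(\ref{sd1}). The next three subsections close the cycle.

\subsection{Proof of (\ref{sd1})$\Rightarrow$(\ref{sd2})}

Call two arrows of $H_w$ \emph{consecutive} if the head of one is the tail of the other.

\begin{lemma}\label{lem:forest}
If $[e,w]$ has equally many atoms and coatoms, then $H_w$ is a forest. Moreover, the coatoms of any two consecutive arrows then have two common lower covers.
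\end{lemma}

\begin{proof}
Let $H_w$ have $c$ components. If $p\prec r$ and $p<q<r$, then $p\prec q$ or $q\prec r$. Hence the components are intervals of positions. There are no inversions between different components, so $w$ maps each component to itself. Thus $w$ lies in a parabolic subgroup with $n-c$ generators, and $[e,w]$ has at most $n-c$ atoms. So $H_w$ has $n$ vertices, $c$ components and at most $n-c$ edges, which makes it a forest.

Now let $p\to q\to r$. This is the only path from $p$ to $r$, so $q$ is the only position $j$ with $p\prec j\prec r$. Rearranging the entries in positions $p,q,r$ therefore does not change the number of inversions involving any other position. Arranging them in the pattern $\pi\in\S_3$ gives a permutation of length $\ell(w)-3+\ell(\pi)$. The two coatoms correspond to $\pi=231$ and $312$, and each of them covers the permutations corresponding to $132$ and $213$.
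\end{proof}

The second assertion of Lemma~\ref{lem:forest} is a form of a lemma in \cite[Section 3.1]{GG}. The next lemma detects the patterns, whose posets are drawn in Figure~\ref{fig:patterns}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8,every node/.style={inner sep=1.5pt}]
\node (a4) at (0,0) {$4$}; \node (a2) at (-0.6,1) {$2$};
\node (a3) at (0.6,1) {$3$}; \node (a1) at (0,2) {$1$};
\draw[->] (a4)--(a2); \draw[->] (a4)--(a3); \draw[->] (a2)--(a1); \draw[->] (a3)--(a1);
\node at (0,-0.8) {$4231$};
\node (b3) at (2.4,0) {$3$}; \node (b4) at (3.6,0) {$4$};
\node (b1) at (2.4,1.2) {$1$}; \node (b2) at (3.6,1.2) {$2$};
\draw[->] (b3)--(b1); \draw[->] (b3)--(b2); \draw[->] (b4)--(b1); \draw[->] (b4)--(b2);
\node at (3,-0.8) {$3412$};
\node (c4) at (5.4,0) {$4$}; \node (c5) at (6.6,0) {$5$};
\node (c3) at (6,1) {$3$}; \node (c2) at (6,2) {$2$}; \node (c1) at (6,3) {$1$};
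\draw[->] (c4)--(c3); \draw[->] (c5)--(c3); \draw[->] (c3)--(c2); \draw[->] (c2)--(c1);
\node at (6,-0.8) {$45321$};
\node (d3) at (8.2,0) {$3$}; \node (d4) at (9,0) {$4$}; \node (d5) at (9.8,0) {$5$};
\node (d2) at (9,1) {$2$}; \node (d1) at (9,2) {$1$};
\draw[->] (d3)--(d2); \draw[->] (d4)--(d2); \draw[->] (d5)--(d2); \draw[->] (d2)--(d1);
\node at (9,-0.8) {$34521$};
\end{tikzpicture}
\caption{The order $\prec$ on four of the patterns, with each position marked by its entry. The other two patterns give the duals of the last two posets.}
\label{fig:patterns}
\end{figure}

\begin{lemma}\label{lem:patterns}
Let $w\in\S_n$ and suppose that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $H_w$ is a forest,
\item no arrow is consecutive with more than two others, and
\item no vertex has both two incoming and two outgoing arrows.
\end{enumerate}
Then $w\in\C_n$.
\end{lemma}

\begin{proof}
The hypotheses also hold for $w^{-1}$, so it suffices to exclude the four patterns in Figure~\ref{fig:patterns}. An occurrence of $4231$ would give two different paths between its first and last positions, contrary to (a).

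Let $a,b$ be incomparable positions with a common upper bound, and let $m$ be a minimal one. Directed paths from $a$ to $m$ and from $b$ to $m$ meet only at $m$. Together they form the unique path joining $a$ and $b$ in the forest, and $m$ is the greatest vertex of that path. So $m$ is determined by $a$ and $b$; it is their least upper bound $a\vee b$, and it has at least two incoming arrows.

Suppose that $a,b$ have a second common upper bound. Then there is an arrow $m\to m'$, and by (c) no other arrow leaves $m$. Applying (b) to this arrow, we find that
\[
\text{$m$ has exactly two incoming arrows, and $m'$ has no outgoing arrow.}
\]
In particular, $m\prec m'$ are the only common upper bounds of $a$ and $b$. This excludes $3412$ and $45321$. Finally, if $34521$ occurred at positions $a,b,c,x,y$, then $x=a\vee b=a\vee c=b\vee c$. Directed paths from $a$, $b$ and $c$ would enter $x$ by three different arrows, whereas $x$ has only two.
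\end{proof}

\begin{proof}[Proof of (\ref{sd1})$\Rightarrow$(\ref{sd2})]
We may assume that the isomorphism $\Gamma^w\to\Gamma_w$ sends coatoms to atoms. Indeed, by (\ref{b:diamond}) the vertices in $P^w_2$ and $P^w_{\ell(w)-2}$ have degree two. A component on which the isomorphism exchanges the two sides is therefore a cycle, and we can compose with a rotation of that cycle.

Lemma~\ref{lem:forest} now applies and gives (a). Label an arrow by $i$ if its coatom is sent to $s_i$; different arrows get different labels. The only possible common upper covers of two atoms $s_i,s_j$ are $s_is_j$ and $s_js_i$, and these are equal unless $|i-j|=1$. By Lemma~\ref{lem:forest}, the labels of consecutive arrows must differ by one. This gives (b). It also gives (c), because if two arrows enter a vertex, then the label of any arrow leaving it is the average of their labels. Now apply Lemma~\ref{lem:patterns}.
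\end{proof}

\subsection{Proof of (\ref{sd2})$\Rightarrow$(\ref{sd3})}

For $1<i<n$, say that $w\in\S_n$ \emph{splits at $i$} if the first $i-1$ entries of $w$, or the first $i-1$ entries of $w^{-1}$, all lie in $[i]$. Call $w$ \emph{prime} if it splits nowhere. Call $w$ \emph{normal} if the entries $w(1),w(1)-1,\dots,1$ appear in this order. Equivalently, $w^{-1}$ decreases until it reaches its entry $1$.

We begin with a standard property of smooth permutations; see \cite{Gasharov,OPY}.

\begin{lemma}\label{lem:normal}
If $w$ avoids $3412$ and $4231$, then $w$ or $w^{-1}$ is normal.
\end{lemma}

\begin{proof}
Let $k=w(1)$. The entries less than $k$ that precede $1$ are decreasing, since $w$ avoids $4231$. So $w$ is normal unless some $c<k$ follows $1$, and $w^{-1}$ is normal unless some $a>k$ precedes $1$. If both happened, $k\,a\,1\,c$ would be a $3412$.
\end{proof}

\begin{lemma}\label{lem:shape}
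Let $n\ge3$, and let $w\in\C_n$ be prime and normal. Then either $w=w_0(S)$, or
\begin{equation}\label{eq:shape}
w=k\;(k-1)\cdots3\;\;a_1\cdots a_m\;\;2\;1\;\cdots
\end{equation}
with $k\ge3$, $m\ge1$ and $a_1>\dots>a_m>k$.
\end{lemma}

\begin{proof}
Let $k=w(1)$. Since $w$ does not split at $2$, we have $k\ge3$. If $k=n$, then $w=w_0(S)$, so assume $k<n$. Some entry greater than $k$ precedes $2$, as otherwise $w$ splits at $k$. No such entry $a$ precedes $3$, as $k\,a\,3\,2\,1$ would be a $45321$. No two such entries $a<a'$ appear in increasing order before $2$, as $k\,a\,a'\,2\,1$ would be a $34521$.

It remains to show that $1$ immediately follows $2$. Suppose not. Every entry $b$ between them exceeds $a_1$, since otherwise $a_1\,2\,b\,1$ is a $4231$. Every entry $c$ after $1$ then also exceeds $a_1$, since otherwise $a_1\,b\,1\,c$ is a $3412$. So the entries up to and including $2$ are exactly the numbers $2,\dots,a_1$. As $a_1<b\le n$, this says that $w$ splits at $a_1$, a contradiction.
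\end{proof}

The last sentence of the following proposition is there to carry the induction.

\begin{prop}\label{prop:prime}
Let $n\ge3$, and let $w\in\C_n$ be prime and normal. Then $w=\beta(J,J')$ with $J\cup J'=S$ and $J\cap J'$ totally disconnected. If $w(2)=w(1)-1$, we can also arrange that $s_1,s_2\notin J'$.
\end{prop}

\begin{proof}
We use induction on $n$. For $w=w_0(S)$ take $J=S$ and $J'=\emptyset$. Otherwise $w$ has the form \eqref{eq:shape}. Put $I=\{s_1,\dots,s_{k-1}\}$. Then $w=w_0(I)\,s_{k-1}\,v$, where
\[
v=1\;2\cdots(k-2)\;\;a_1\cdots a_m\;\;k\;(k-1)\;\cdots
\]
and the remaining entries are those of $w$. Regard $v$ as a permutation of $\{k-1,\dots,n\}$, a set with at least $3$ and fewer than $n$ elements. We check that the induction hypothesis applies to $v^{-1}$, with indices shifted by $k-2$.

On these positions $v$ is ordered like $w$, so it avoids the six patterns. It does not split at $k$, because $v(k-1)=a_1>k$ and $v^{-1}(k-1)=k+m>k$. It does not split at any $i>k$, because $w$ does not and $wv^{-1}$ only permutes $[k]$. Finally, $v$ decreases until it reaches its two smallest entries, which are adjacent. Hence $v^{-1}$ is normal and its second entry is one less than its first.

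By induction $v^{-1}=\beta(L',L)$, that is, $v=\beta(L,L')$, where
\[
L\cup L'=\{s_{k-1},\dots,s_{n-1}\},\qquad s_{k-1},s_k\notin L,
\]
and $L\cap L'$ is totally disconnected. In particular, $s_{k-1}\in L'$, and every element of $L$ commutes with every element of $I$. Set $J=I\cup L$ and $J'=L'$. Then $J\cup J'=S$, the set $J\cap J'=\{s_{k-1}\}\cup(L\cap L')$ is totally disconnected, and
\[
w=w_0(I)w_0(L)\cdot s_{k-1}w_0(L\cap L')\cdot w_0(L')=\beta(J,J').
\]
If $w(2)=w(1)-1$, then $k\ge4$ in \eqref{eq:shape}, so $s_1,s_2\notin J'$.
\end{proof}

\begin{ex}
For $w=365214$ we have $k=3$ and $v=165324$. The next step gives $v^{-1}=154632=\beta(\{s_2,s_3,s_4\},\{s_4,s_5\})$. Therefore $w=\beta(\{s_1,s_2,s_4,s_5\},\{s_2,s_3,s_4\})$.
\end{ex}

\begin{proof}[Proof of (\ref{sd2})$\Rightarrow$(\ref{sd3})]
We use induction on $n$, the cases $n\le2$ being trivial. Both conditions are invariant under inversion. If $w\in\C_n$ is prime, we may therefore assume by Lemma~\ref{lem:normal} that it is normal, and Proposition~\ref{prop:prime} shows that it is polished.

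Otherwise we may assume that the first $i-1$ entries of $w$ lie in $[i]$, for some $1<i<n$. Let $u\in\S_i$ be the subsequence of $w$ formed by the entries $1,\dots,i$. Then $v=u^{-1}w$ fixes $1,\dots,i-1$, and on positions $i,\dots,n$ it is ordered like $w$. Thus $u$ and $v$ avoid the six patterns. By induction, they are polished elements of the subgroups generated by $\{s_1,\dots,s_{i-1}\}$ and $\{s_i,\dots,s_{n-1}\}$ respectively. Hence $w=uv$ is polished.
\end{proof}

\subsection{Proof of (\ref{sd3})$\Rightarrow$(\ref{sd4})}

As in \cite{GG}, this step is valid in every finite Coxeter group.

\begin{prop}\label{prop:duality}
Let $J,J'\subseteq S$ and $K=J\cap J'$, and suppose that $z=w_0(K)$ is central in $W_K$. Then $[e,\beta(J,J')]=W_JW_{J'}$, and
\[
\phi(xy)=w_0(J)\,x\,z\,y\,w_0(J')\qquad(x\in W_J,\ y\in W_{J'})
\]
defines an order-reversing involution of this interval.
\end{prop}

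\begin{proof}
Let $X=W_JW_{J'}$. Since $W_J\cap W_{J'}=W_K$, any other factorization of $xy$ has the form $(xc)(c^{-1}y)$ with $c\in W_K$. As $czc^{-1}=z$, the map $\phi\colon X\to X$ is well defined. Applying it to the factorization $\phi(xy)=(w_0(J)xz)(yw_0(J'))$ returns $xy$, so $\phi$ is an involution.

Let $A=W_J\cap W^K$ and $B=W_{J'}\cap{}^KW$. The descents of an element of $W_J$ lie in $J$, so $A\subseteq W^{J'}$; likewise $B\subseteq{}^JW$. By (\ref{b:parabolic}), each $v\in X$ can be written as $v=acb$ with $a\in A$, $c\in W_K$, $b\in B$ and lengths adding. Suppose that $v$ covers an element $u$ of $W$. By (\ref{b:subword}), $u$ is obtained by deleting one letter from a reduced word for $a$, $c$ or $b$. Hence
\[
u=ay\ \text{ with } y<cb \text{ in } W_{J'},\qquad\text{or}\qquad u=xb\ \text{ with } x<ac\text{ in } W_J.
\]
In particular $u\in X$. By (\ref{b:longest}), we have $a^*=w_0(J)az\in A$ and $b^*=zbw_0(J')\in B$. So (\ref{b:parabolic}) and (\ref{b:longest}) give, in the two cases respectively,
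\begin{align*}
\phi(u)&=a^*\cdot yw_0(J')\;>\;a^*\cdot cbw_0(J')=\phi(v),\\
\phi(u)&=w_0(J)x\cdot b^*\;>\;w_0(J)ac\cdot b^*=\phi(v).
\end{align*}
Thus $X$ is an order ideal of $W$, and $\phi$ reverses its order. Since $e$ is the least element of $X$, the greatest is $\phi(e)=\beta(J,J')$.
\end{proof}

\begin{proof}[Proof of (\ref{sd3})$\Rightarrow$(\ref{sd4})]
If $J\cap J'$ is totally disconnected, then $W_{J\cap J'}$ is abelian. So Proposition~\ref{prop:duality} shows that each factor in Definition~\ref{def:polished} has a self-dual interval.

If $I\cap I'=\emptyset$, then $W_I\subseteq W^{I'}$, so multiplication $W_I\times W_{I'}\to W$ is injective and lengths add. By (\ref{b:subword}), for all $u\in W_I$ and $v\in W_{I'}$ we have $[e,uv]=\{xy: x\le u,\ y\le v\}$. Hence multiplication is an isomorphism $[e,u]\times[e,v]\to[e,uv]$. The interval below a polished element is therefore a product of self-dual posets, and so is self-dual.
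\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:degrees}}

The count below is that of \cite{GG}, with Lemma~\ref{lem:patterns} supplying the coatom of large degree.

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
Equality is clear if $[e,w]$ is self-dual, so suppose that it is not. By Theorem~\ref{thm:smooth}, there are equally many atoms and coatoms, say $r$. An atom $s$ is covered only by elements $ss'$ and $s's$ with $s'$ another atom, and at most two such $s'$ fail to commute with $s$. Thus $\udeg_w(s)\le r+1$.

In Lemma~\ref{lem:patterns}, condition (a) holds by Lemma~\ref{lem:forest}, and (c) holds because $w$ avoids $3412$. By Theorem~\ref{thm:main} we have $w\notin\C_n$, so some arrow is consecutive with three others. Let $u$ be its coatom. We claim that any two coatoms have a common lower cover. Granting this, Lemma~\ref{lem:forest} and (\ref{b:diamond}) give $\ddeg_w(u)\ge(r-1)+3>r+1$, as required.

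To prove the claim, take distinct arrows $p\to q$ and $p'\to q'$. Lemma~\ref{lem:forest} handles consecutive arrows. If $q=q'$ and, say, $p<p'$, then $w(p)<w(p')$ and $p'\to q$ remains an arrow for $wt_{pq}$. So $wt_{pq}t_{p'q}=wt_{p'q}t_{pp'}$ is a common lower cover. The case $p=p'$ follows by inversion.

If the four endpoints are distinct, then $wt_{pq}t_{p'q'}=wt_{p'q'}t_{pq}$ is a common lower cover provided that $p'\to q'$ remains an arrow for $wt_{pq}$. This can fail only if
\[
p'<p<q',\ \ w(q')<w(q)<w(p'),\qquad\text{or}\qquad p'<q<q',\ \ w(q')<w(p)<w(p').
\]
Neither $p$ nor $q$ lies between $p'$ and $q'$ in the order $\prec$. So the first alternative forces $w(p)>w(p')$ and $q>q'$, and the second forces $w(q)<w(q')$ and $p<p'$. Either way the four positions carry a $3412$, which is impossible.
\end{proof}

\section{Discussion of other types}\label{sec:other}

Examples in types $B_2$ and $B_3$ show that Theorem~\ref{thm:main} does not hold in all finite Coxeter groups \cite[Section 4]{GG}. Proposition~\ref{prop:duality} does, and its hypothesis is weaker than the one in Definition~\ref{def:polished}: it asks only that $w_0(K)$ be central in $W_K$. For instance, in type $F_4$ take $J=\{s_1,s_2,s_3\}$ and $J'=\{s_2,s_3,s_4\}$. Then $K$ has type $B_2$, and $W_JW_{J'}$ is a self-dual interval of length $14$.

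In type $A$ the two hypotheses coincide, and they cannot be dropped. The permutation $45321=\beta(\{s_1,s_2,s_3\},\{s_2,s_3,s_4\})$, for which $K$ has type $A_2$, is one of the six forbidden patterns.

\begin{thebibliography}{99}

\bibitem{AR} F.~A. Azam and E.~Richmond, \emph{Staircase diagrams, pattern avoidance, and smooth permutations}, arXiv:2609.33015 (2026).

\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, New York, 2005.

\bibitem{BE} A.~Bj\"orner and T.~Ekedahl, \emph{On the shape of Bruhat intervals}, Ann. of Math. (2) \textbf{170} (2009), 799--817.

\bibitem{BMB} M.~Bousquet-M\'elou and S.~Butler, \emph{Forest-like permutations}, Ann. Comb. \textbf{11} (2007), 335--354.

\bibitem{Carrell} J.~B. Carrell, \emph{The Bruhat graph of a Coxeter group, a conjecture of Deodhar, and rational smoothness of Schubert varieties}, Proc. Sympos. Pure Math. 56, Amer. Math. Soc., Providence, RI, 1994, 53--61.

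\bibitem{GG} C.~Gaetz and Y.~Gao, \emph{Self-dual intervals in the Bruhat order}, Selecta Math. (N.S.) \textbf{26} (2020), Paper No.~77; arXiv:2003.06710.

\bibitem{Gasharov} V.~Gasharov, \emph{Factoring the Poincar\'e polynomials for the Bruhat order on $S_n$}, J. Combin. Theory Ser. A \textbf{83} (1998), 159--164.

\bibitem{LS} V.~Lakshmibai and B.~Sandhya, \emph{Criterion for smoothness of Schubert varieties in $Sl(n)/B$}, Proc. Indian Acad. Sci. Math. Sci. \textbf{100} (1990), 45--52.

\bibitem{OPY} S.~Oh, A.~Postnikov and H.~Yoo, \emph{Bruhat order, smooth Schubert varieties, and hyperplane arrangements}, J. Combin. Theory Ser. A \textbf{115} (2008), 1156--1166.

\bibitem{RS} E.~Richmond and W.~Slofstra, \emph{Staircase diagrams and enumeration of smooth Schubert varieties}, J. Combin. Theory Ser. A \textbf{150} (2017), 328--376.

\bibitem{Stanley} R.~P. Stanley, \emph{Weyl groups, the hard Lefschetz theorem, and the Sperner property}, SIAM J. Algebraic Discrete Methods \textbf{1} (1980), 168--184.

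\end{thebibliography}

\end{document}
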